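\documentclass[10pt, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\title[The continuous limit in nonlocal quantum diffusion]{A short proof of the discrete to continuous limit in the nonlocal quantum diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\setR}{{\mathbb R}}
\newcommand{\setZ}{{\mathbb Z}}
\newcommand{\crc}{{\mathbb T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\Dp}{\mathrm{D}_\delta^+}
\newcommand{\Dm}{\mathrm{D}_\delta^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nop}{{\mathbf n}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathfrak K}}
\newcommand{\nin}{n^{\mathrm{in}}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
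\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Matthes and Rott have shown that a finite difference scheme for the non-local Quantum Drift Diffusion (nlQDD) equation on the one-dimensional torus converges for as long as the limiting density stays positive. We give a short and self-contained proof of their theorem. The main difficulty is to pass to the limit in the non-local relation between density and potential. Instead of estimating the difference between discrete and continuous Schr\"odinger kernels, we compare only their traces, and we recover the density by differentiation.

The original argument yields a subsequence along which the potentials converge weakly. Two brief supplements, one of which is a uniqueness theorem for nlQDD, show that the entire sequence converges, and that the potentials converge strongly.
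\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model in brief}
The non-local Quantum Drift Diffusion model (nlQDD) of Degond, M\'ehats and Ringhofer \cite{DMR} describes quantum particles that are kept close to local equilibrium by frequent collisions. On the torus $\crc=\setR/\setZ$, and in the absence of electric fields, it reads
\begin{align}
  \label{eq:QDD}
  \partial_tn=\partial_x(n\,\partial_xA),\qquad n=\nop[A].
\end{align}
The \emph{quantum exponential} $\nop[A]$ of the potential $A$ is the diagonal of the integral kernel of the operator $\exp(\hbar^2\Delta+A)$ on $L^2(\crc)$, where $\hbar>0$ is fixed. That operator is the quantum Maxwellian: it has the least free energy among all states with density $n$, see \cite{DR,MP}.

\subsection{The scheme and the main results}
Matthes and Rott \cite{MR} have derived the following discretization of \eqref{eq:QDD} from a kinetic model on the mesh $\crc_\delta=\delta\setZ/\setZ$ of width $\delta=1/N$:
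\begin{align}
  \label{eq:DQDD}
  \dot n_\delta=\Dm\big(\nu_\delta\,\Dp A_\delta\big),\qquad n_\delta=\nop_\delta[A_\delta].
\end{align}
Here $\mathrm{D}_\delta^\pm$ are the forward and backward difference quotients, $\Delta_\delta=\Dp\Dm$, and
\begin{align}
  \label{eq:M}
  M=\exp(\hbar^2\Delta_\delta+A_\delta)\in\setR^{N\times N},\qquad
  \nop_\delta[A_\delta](\xi)=\delta^{-1}M_{\xi,\xi},\qquad
  \nu_\delta(\xi)=\delta^{-1}M_{\xi,\xi+\delta}.
\end{align}
We identify functions $f$ on $\crc_\delta$ with step functions on $\crc$, and we write $\hat f$ for their piecewise linear interpolation. As in \cite{MR,Pinaud}, equation \eqref{eq:QDD} is understood in the sense of distributions.

\begin{definition}
  A \emph{positive solution} of \eqref{eq:QDD} on $[0,T_*)$ is a pair $(n,A)$ with
  \[ n\in C([0,T]\times\crc)\cap L^\infty(0,T;H^1(\crc)),\qquad A\in L^2(0,T;H^1(\crc))\qquad\text{for all $T<T_*$}, \]
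  such that $n(t)=\nop[A(t)]$ for almost every $t$, and such that, for every $t$, the density $n(t)$ is strictly positive, has unit mass, and satisfies
  \begin{align}
    \label{eq:weak}
    n(t)=n(0)+\partial_x\int_0^tn\,\partial_xA\dd s.
  \end{align}
\end{definition}

Our goal is the convergence theorem \cite[Theorem 1.3]{MR}, which we prove in the following form.

\begin{theorem}
  \label{thm:main}
  Let $\nin:\crc\to(0,\infty)$ be a continuous density of unit mass and finite Fisher information, i.e., $\sqrt{\nin}\in H^1(\crc)$. For each $\delta=1/N$, the scheme \eqref{eq:DQDD} has a unique global positive solution $n_\delta$ whose initial values are the cell averages of $\nin$.

  There are $T_*\in(0,\infty]$ and a positive solution $(n_*,A_*)$ of \eqref{eq:QDD} on $[0,T_*)$ with $n_*(0)=\nin$ such that, as $\delta\searrow0$ and for every $T<T_*$,
  \[ n_\delta\to n_*\quad\text{uniformly on $[0,T]\times\crc$},\qquad \hat A_\delta\to A_*\quad\text{strongly in $L^2(0,T;H^1(\crc))$}. \]
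  If $T_*$ is finite, then $\min_xn_*(t;x)\to0$ as $t\nearrow T_*$.
\end{theorem}

\begin{remark}
  Continuity of $\nin$ is no extra hypothesis, since it follows from finite Fisher information. The convergence of the potentials in ``$L^2([0,T_*),H^1(\crc))$'' in \cite{MR} has to be read locally in time, as above, and that is how it is proven there. Indeed, for $\nin\equiv1$ one has $T_*=\infty$, and $A_*$ is a non-zero constant.
\end{remark}

The argument in \cite[Section 6]{MR} gives convergence along a subsequence, and weak convergence of the potentials. No subsequence is needed in Theorem \ref{thm:main} because of our second result.

\begin{theorem}
  \label{thm:unique}
  Two positive solutions of \eqref{eq:QDD} with the same initial density coincide on their common interval of existence.
\end{theorem}

In particular, the scheme converges to any given positive classical solution, during that solution's entire life span.

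\subsection{Previous results and new ideas}
An entropy dissipating discretization of nlQDD was introduced by Gallego and M\'ehats \cite{GM}. Pinaud \cite{Pinaud} passed to the limit in its time-discrete version, and obtained global solutions near equilibrium. He left uniqueness open, observing that the monotonicity which gives uniqueness for the local fourth order approximation of \eqref{eq:QDD} does not seem to carry over; see \cite{MSS} for the current theory of that local equation. We are not aware of an earlier proof of Theorem \ref{thm:unique}.

The closest work is \cite{MR}, which contains the only proof of convergence for \eqref{eq:DQDD} that we know. Its technical core is the verification of $n_*=\nop[A_*]$. The kernel of $\exp(t[\hbar^2\Delta+A])$ is constructed there as a fixed point, and is shown to be H\"older continuous in space and Lipschitz continuous in $A$. An error estimate for the discrete heat kernel is then propagated through the fixed point equation, and a monotonicity argument deals with the merely weak convergence of the $A_\delta$.

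None of these steps is needed here. We work with the logarithmic partition functions
\begin{align}
  \label{eq:F}
  \F(A)=\log\Tr\exp(\hbar^2\Delta+A),\qquad \F_\delta(A)=\log\Tr\exp(\hbar^2\Delta_\delta+A).
\end{align}
For a density $n$ of unit mass, the relation $n=\nop[A]$ is equivalent to the scalar inequalities
\begin{align}
  \label{eq:idea}
  \F(A)\le0\qquad\text{and}\qquad \int_\crc n\,(B-A)\dd x\le\F(B)\quad\text{for all $B$}.
\end{align}
The first is convex in $A$ and the second is affine in $A$, so both survive weak convergence. Each requires just a one-sided comparison of $\F_\delta$ with $\F$. One comparison follows from the Golden--Thompson inequality, the other from a choice of trial functions. We also do without the minimization over density matrices, the quadratic interpolation of fluxes, and the compactness theorem from optimal transport that are used in \cite{MR}. Apart from textbook analysis, we quote only the two classical trace inequalities in Appendix \ref{app:trace}.

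Several ingredients are borrowed, although we prove them. The a priori estimates and the positivity argument in Section \ref{sct:discrete} are those of \cite{MR} in condensed form, and the estimates have continuous counterparts in \cite{Pinaud}. Convex minimization over potentials is used in \cite{GM}. That convergence of convex free energies entails convergence of their derivatives is a classical principle of statistical mechanics \cite{Griffiths}. Piecewise linear trial functions for finite difference eigenvalues go back to Courant and P\'olya, see \cite{Weinberger}. Strong convergence is deduced from the entropy balance in the way that is customary for gradient flows \cite{SS}. The sources for the uniqueness proof are given in Section \ref{sct:unique}.

\subsection{Plan of the paper}
Section \ref{sct:basics} fixes notations and establishes \eqref{eq:idea}. Section \ref{sct:discrete} treats the scheme on a fixed mesh, and Section \ref{sct:partition} compares the partition functions. The limit $\delta\searrow0$ is taken in Section \ref{sct:limit}; the form of Theorem \ref{thm:main} that is proven in \cite{MR} is complete with Proposition \ref{prp:solution}. The remainder of the paper provides strong convergence and uniqueness.

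\section{Notations and Basics}
\label{sct:basics}

\subsection{Functions and difference operators}
We write $(\cdot,\cdot)$ for the scalar product in $L^2(\crc)$, and $\|\cdot\|_p$ for the norm in $L^p(\crc)$. Apart from Fourier modes, all functions are real. A \emph{grid function} is a function that is constant on each cell $I_\xi=[\xi-\delta/2,\xi+\delta/2)$, $\xi\in\crc_\delta$. The operators $\mathrm D_\delta^\pm f=\pm\delta^{-1}(f(\cdot\pm\delta)-f)$ act on all of $L^2(\crc)$, preserve grid functions, and satisfy $(\Dm f,g)=-(f,\Dp g)$. Elementary facts on $\hat f$ are listed in Appendix \ref{app:interpolation}.

The Fourier modes $e_k(x)=e^{2\pi ikx}$, $k\in\setZ$, satisfy $-\Delta e_k=4\pi^2k^2e_k$ and $-\Delta_\delta e_k=\omega_ke_k$, where
\begin{align}
  \label{eq:omega}
  \omega_k=4N^2\sin^2(\pi k/N),\qquad\text{so that}\qquad 16k^2\le\omega_k\le4\pi^2k^2\quad\text{for $|k|\le N/2$}.
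\end{align}
On grid functions, $-\Delta_\delta$ is an $N\times N$-matrix with the eigenvalues $\omega_k$ for $-N/2<k\le N/2$. This matrix is meant in \eqref{eq:M} and \eqref{eq:F}.

\subsection{Schr\"odinger operators and partition functions}
For $A\in L^\infty(\crc)$, let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-\hbar^2\Delta-A$, with a real orthonormal basis of eigenfunctions $\phi_k$. The min-max principle gives
\begin{align}
  \label{eq:minmax}
  \lambda_k\ge4\hbar^2k^2-\sup A,\qquad \inf(A-B)\le\F(A)-\F(B)\le\sup(A-B).
\end{align}
The same bounds hold for the eigenvalues $\lambda^\delta_0\le\cdots\le\lambda^\delta_{N-1}$ of $-\hbar^2\Delta_\delta-A$ and for $\F_\delta$, if $A$ and $B$ are grid functions, see \eqref{eq:omega}. Since $\hbar^2\|\partial_x\phi_k\|_2^2\le\lambda_k+\sup A$, the series
\begin{align}
  \label{eq:kernel}
  \K_A^s(x,y)=\sum_{k\ge0}e^{-s\lambda_k}\phi_k(x)\phi_k(y)
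\end{align}
converges uniformly for each $s>0$. It is the continuous kernel of $\exp(s[\hbar^2\Delta+A])$, and $\nop[A](x)=\K_A^1(x,x)$. Thus $\Tr\{\exp(\hbar^2\Delta+A)\,B\}=(\nop[A],B)$ for bounded functions $B$, and the mass of $\nop[A]$ is $e^{\F(A)}$. Theorem \ref{thm:trace} now says that, for all $A,B\in L^\infty(\crc)$,
\begin{align}
  \label{eq:sandwich}
  \F(A)+e^{-\F(A)}\big(\nop[A],B\big)\le\F(A+B)\le\log\big(\nop[A],e^B\big).
\end{align}
The left inequality shows that $\F$ is convex, and that
\begin{align}
  \label{eq:gibbs}
  (n,B-A)\le\F(B)\quad\text{for all $B\in L^\infty(\crc)$, if $n=\nop[A]$ has unit mass}.
\end{align}
The right inequality provides the converse.

\begin{lemma}
  \label{lem:char}
  Let $n,A\in C(\crc)$. If $\F(A)\le0$, and if $(n,B-A)\le\F(B)$ for all $B\in C(\crc)$, then $n=\nop[A]$.
\end{lemma}
\begin{proof}
  For $\varphi\in C(\crc)$ and $r\in\setR$, we have
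  \[ r\,(n,\varphi)\le\F(A+r\varphi)\le\log\big(\nop[A],e^{r\varphi}\big). \]
  At $r=0$, the right-hand side equals $\F(A)\le0$. Hence $\F(A)=0$, and the two outer functions of $r$ touch at $r=0$. Their derivatives there agree, that is, $(n,\varphi)=(\nop[A],\varphi)$.
\end{proof}

\section{Properties of the discrete equation}
\label{sct:discrete}
In this section $\delta$ is fixed, and we omit the index on $n_\delta$, $A_\delta$ and $\nu_\delta$.

\subsection{The inverse problem}
\begin{lemma}
  \label{lem:inverse}
  The map $\nop_\delta$ is a smooth diffeomorphism from the space of grid functions onto the set of positive grid functions. If $n=\nop_\delta[A]$, then $\nu>0$, and
  \begin{align}
    \label{eq:jensen}
    A\le2\hbar^2\delta^{-2}+\log(\delta n).
  \end{align}
\end{lemma}
\begin{proof}
  Jensen's inequality, applied in an eigenbasis of $M$, gives $(\log M)_{\xi,\xi}\le\log(M_{\xi,\xi})$, which is \eqref{eq:jensen}. For a large constant $c$, the matrix $\hbar^2\Delta_\delta+A+c$ has non-negative entries, and positive ones next to the diagonal. So $\nu>0$ by the exponential series.

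  The gradient of $A\mapsto\Tr M$ with respect to $(\cdot,\cdot)$ is $\nop_\delta[A]$. The second derivative in a direction $B\neq0$ is $\int_0^1\Tr\{M^sBM^{1-s}B\}\dd s>0$. Hence $\nop_\delta$ is an injective local diffeomorphism. Given a positive grid function $m$, we infer from \eqref{eq:jensen} that
  \[ \Tr M-(m,A)\ge\sum_\xi\Big(e^{A(\xi)-2\hbar^2\delta^{-2}}-\delta\,m(\xi)A(\xi)\Big)\to\infty\qquad\text{as $\|A\|_\infty\to\infty$}. \]
  The left-hand side thus has a minimizer $A$, and $\nop_\delta[A]=m$.
\end{proof}

Consequently, \eqref{eq:DQDD} is a smooth and mass preserving ODE for $n$. Each positive initial datum of unit mass has a unique maximal positive solution, defined on some interval $[0,T_\delta)$.

\subsection{Entropy dissipation and a priori estimates}
Along that solution, define the entropy $E=(n,A)$ and the flux $J=\nu\,\Dp A$.

\begin{proposition}
  \label{prp:apriori}
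  For all $s,t\in[0,T_\delta)$,
  \begin{gather}
    \label{eq:balance}
    E(t)+\int_0^t\big\|\sqrt\nu\,\Dp A\big\|_2^2\dd t'=E(0),\\
    \label{eq:space}
    |E(t)|+\|\hat n(t)\|_{H^1}\le C,\qquad \|\nu(t)-n(t)\|_\infty\le C\delta^{1/2},\\
    \label{eq:time}
    \|n(t)-n(s)\|_\infty\le C|t-s|^{1/8},
  \end{gather}
  where $C$ depends only on $\hbar$ and on an upper bound for $\|\Dp\sqrt{n(0)}\|_2$.
\end{proposition}
\begin{proof}
  Since $(n,\dot A)=\frac{\dn}{\dn t}\Tr M=0$, we have $\dot E=(\dot n,A)=-(J,\Dp A)$. This is \eqref{eq:balance}.

  From $\Tr M=1$, it follows that $\hbar^2\Delta_\delta+A\le0$. Testing with $\sqrt n$ at time zero gives $E(0)\le\hbar^2\|\Dp\sqrt{n(0)}\|_2^2$. On the other hand, the left inequality in Theorem \ref{thm:trace}, with $X=\log M$ and $X+V=\frac{\hbar^2}2\Delta_\delta$, yields
  \[ \frac{\hbar^2}2\Tr\{-\Delta_\delta M\}-E\le\log\Tr\exp\Big(\frac{\hbar^2}2\Delta_\delta\Big)\le\log\sum_{k\ge0}e^{-2\hbar^2k^2}. \]
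  As $\Tr\{-\Delta_\delta M\}\ge0$ and $E(t)\le E(0)$, both $|E|$ and $\Tr\{-\Delta_\delta M\}$ are bounded by $C$.

  Let $u(\xi)\in\setR^N$ be the $\xi$th column of $(M/\delta)^{1/2}$. Then
  \[ n=|u|^2,\qquad \nu-n=\delta\,u\cdot\Dp u,\qquad \|u\|_2=1,\qquad \|\Dp u\|_2^2=\Tr\{-\Delta_\delta M\}\le C. \]
  Therefore $\|u\|_\infty\le1+\|\Dp u\|_2\le C$, and \eqref{eq:space} follows from
  \[ \|\Dp n\|_2\le2\|u\|_\infty\|\Dp u\|_2,\qquad \|\nu-n\|_\infty\le\delta^{1/2}\|u\|_\infty\|\Dp u\|_2. \]
  In particular $\nu\le C$, so that $\int_0^{T_\delta}\|J\|_2^2\dd t\le C$ by \eqref{eq:balance}. For $w=n(t)-n(s)$, we conclude that
  \[ \|w\|_2^2=-\int_s^t\big(J(t'),\Dp w\big)\dd t'\le C|t-s|^{1/2}. \]
  Apply \eqref{eq:agmon} to $\hat w$ to obtain \eqref{eq:time}.
\end{proof}

\subsection{Preservation of positivity}
\begin{proposition}
  \label{prp:global}
  The maximal positive solution is global, $T_\delta=\infty$.
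\end{proposition}
\begin{proof}
  Assume that $T_\delta<\infty$. By \eqref{eq:time}, $n(t)$ has a limit as $t\nearrow T_\delta$. The zero set $\Xi\subset\crc_\delta$ of that limit is not empty, by maximality, and is not all of $\crc_\delta$, by conservation of mass. By \eqref{eq:jensen}, $A(t)$ is bounded above, and tends to $-\infty$ on $\Xi$. Since also $(n,A)\ge-C$, each product $n(\xi)A(\xi)$ is bounded below, and so $A(t)$ stays bounded outside of $\Xi$. Thus, for $t$ close to $T_\delta$, the functions $\Dp A$ and $\Dp\mathbf 1_\Xi$ have opposite signs wherever the latter is not zero, and
  \[ \frac{\dn}{\dn t}(n,\mathbf 1_\Xi)=-\big(\nu\,\Dp A,\Dp\mathbf 1_\Xi\big)>0. \]
  This is impossible for a positive quantity that tends to zero.
\end{proof}

\section{The continuous and the discrete partition functions}
\label{sct:partition}
The two lemmas below contain all that we need to know about the consistency of the discretization. The error in the first one does not depend on the potential.

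\begin{lemma}
  \label{lem:upper}
  Every grid function $B$ satisfies
  \[ \F(B)\le\F_\delta(B)+\eps_\delta,\qquad\text{where}\quad\eps_\delta:=\sum_{|k|\ge N/2}e^{-\hbar^2k^2}\to0\quad\text{as $\delta\searrow0$}. \]
\end{lemma}
\begin{proof}
  Consider $X=\hbar^2(\Delta-\Delta_\delta)$ and $V=\hbar^2\Delta_\delta+B$ as operators on $L^2(\crc)$. By the right inequality in Theorem \ref{thm:trace},
  \begin{align}
    \label{eq:GT}
    e^{\F(B)}\le\Tr\{e^Xe^V\}=\sum_{k\in\setZ}e^{-\hbar^2(4\pi^2k^2-\omega_k)}\big(e_k,e^Ve_k\big).
  \end{align}
  Let $w_k$ be the grid function that agrees with $e_k$ on $\crc_\delta$. The quotient $e_k/w_k$ is $\delta$-periodic and of modulus one, so multiplication by it is unitary and commutes with $V$. Hence $(e_k,e^Ve_k)=(w_k,Mw_k)$, where $M$ is the restriction of $e^V$ to grid functions, with $\Tr M=e^{\F_\delta(B)}$.

  For $-N/2<k\le N/2$, the $w_k$ form an orthonormal basis of the grid functions, and $\omega_k\le4\pi^2k^2$. Together, these terms contribute at most $\Tr M$ to \eqref{eq:GT}. For any other $k$, we have $\omega_k\le4N^2\le16k^2$, so the $k$th term is at most $e^{-\hbar^2k^2}\Tr M$. In summary, $e^{\F(B)}\le(1+\eps_\delta)e^{\F_\delta(B)}$.
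\end{proof}

\begin{lemma}
  \label{lem:lower}
  For every $B\in C(\crc)$, there are grid functions $B_\delta$ that converge uniformly to $B$, with
  \[ \limsup_{\delta\searrow0}\F_\delta(B_\delta)\le\F(B). \]
\end{lemma}
\begin{proof}
  Define $B_\delta$ by $(B_\delta,g)=(B,\hat g)$ for all grid functions $g$. Then $B_\delta(\xi)$ is a weighted average of $B$ over $[\xi-\delta,\xi+\delta]$, so $B_\delta\to B$ uniformly. After subtracting a constant, we may assume that $B\le0$, and hence $B_\delta\le0$. Let $\lambda_k\ge0$ and $\lambda_k^\delta\ge0$ be the eigenvalues associated with $B$ and $B_\delta$, respectively.

  Fix $k<N$. In the span of the first $k+1$ discrete eigenfunctions, there is an $f$ with $\|f\|_2=1$ for which $\hat f$ is orthogonal to $\phi_0,\ldots,\phi_{k-1}$. Using $(\hat f)^2\le\widehat{f^2}$ and \eqref{eq:hat}, we obtain
  \[ \lambda_k^\delta\ge\hbar^2\|\Dp f\|_2^2-(B_\delta,f^2)\ge\hbar^2\|\partial_x\hat f\|_2^2-\big(B,(\hat f)^2\big)\ge\lambda_k\|\hat f\|_2^2=\lambda_k\Big(1-\frac{\delta^2}6\|\Dp f\|_2^2\Big). \]
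  The first of these inequalities also gives $\hbar^2\|\Dp f\|_2^2\le\lambda_k^\delta$. Therefore $\lambda_k^\delta\ge\lambda_k/(1+\delta^2\lambda_k/(6\hbar^2))$, and $\liminf_\delta\lambda_k^\delta\ge\lambda_k$. Since $\lambda_k^\delta\ge4\hbar^2k^2$ by \eqref{eq:minmax}, Fatou's lemma yields $\limsup_\delta\sum_ke^{-\lambda_k^\delta}\le\sum_ke^{-\lambda_k}$.
\end{proof}

\section{The continuous limit}
\label{sct:limit}

\subsection{Setup and compactness}
Let $\nin$ be as in Theorem \ref{thm:main}. Since $\sqrt{n_\delta(0;\xi)}=\delta^{-1/2}\|\sqrt{\nin}\|_{L^2(I_\xi)}$, the reverse triangle inequality in $L^2(I_\xi)$ gives
\[ \big\|\Dp\sqrt{n_\delta(0)}\big\|_2\le\big\|\Dp\sqrt{\nin}\big\|_2\le\big\|\partial_x\sqrt{\nin}\big\|_2. \]
The global solutions $n_\delta$ thus satisfy Proposition \ref{prp:apriori} with one constant $C$ for all $\delta$.

Let any sequence $\delta\searrow0$ be given. By \eqref{eq:space}, \eqref{eq:time} and the Arzel\`a--Ascoli theorem, a subsequence of the $\hat n_\delta$ converges locally uniformly on $[0,\infty)\times\crc$. The limit $n_*$ is continuous, bounded in $H^1(\crc)$ and of unit mass, with $n_*(0)=\nin$. By \eqref{eq:space} and \eqref{eq:close}, also
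\begin{align}
  \label{eq:nconv}
  n_\delta\to n_*\quad\text{and}\quad\nu_\delta\to n_*\qquad\text{locally uniformly}.
\end{align}
The entropies $E_\delta$ are non-increasing and uniformly bounded. By Helly's selection theorem, we may assume that they converge at every $t\ge0$ to a non-increasing function $E_*$.

Let $T_*$ be the first time at which $n_*$ has a zero, with $T_*=\infty$ if there is none. By continuity, $T_*>0$, and $\min_xn_*(t;x)\to0$ as $t\nearrow T_*$ if $T_*$ is finite.

Fix $T<T_*$. For small $\delta$, the $\nu_\delta$ have a common positive lower bound on $[0,T]\times\crc$, so $\Dp A_\delta$ is bounded in $L^2((0,T)\times\crc)$ by \eqref{eq:balance}. Further, $\F_\delta(A_\delta)=0$ and \eqref{eq:minmax} imply $\min A_\delta\le-\F_\delta(0)\le\max A_\delta$, where $0\le\F_\delta(0)\le C$. Hence $\hat A_\delta$ is bounded in $L^2(0,T;H^1(\crc))$. After a diagonal extraction, there is an $A_*$ such that, for every $T<T_*$,
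\begin{align}
  \label{eq:Aconv}
  \hat A_\delta\wto A_*\quad\text{in $L^2(0,T;H^1(\crc))$},\qquad \int_0^T\|A_\delta-\hat A_\delta\|_\infty^2\dd t\to0;
\end{align}
the second statement is due to \eqref{eq:close}. Since $\Dp A_\delta$ is the translate of $\partial_x\hat A_\delta$ by $\delta/2$, it converges weakly to $\partial_xA_*$ in $L^2((0,T)\times\crc)$. Finally, $E_\delta=(n_\delta,A_\delta)$ converges weakly in $L^2(0,T)$ to $(n_*,A_*)$, and so
\begin{align}
  \label{eq:E}
  E_*(t)=\big(n_*(t),A_*(t)\big)\qquad\text{for almost every $t<T_*$}.
\end{align}
We keep this subsequence for the rest of the section.

\subsection{Identification of the limit}
\begin{proposition}
  \label{prp:solution}
  The pair $(n_*,A_*)$ is a positive solution of \eqref{eq:QDD} on $[0,T_*)$.
\end{proposition}
\begin{proof}
  Let $T<T_*$. The fluxes $J_\delta=\nu_\delta\,\Dp A_\delta$ converge weakly in $L^2((0,T)\times\crc)$ to $J_*:=n_*\partial_xA_*$. For $\varphi\in C^\infty(\crc)$, we can thus pass to the limit in $(n_\delta(t)-n_\delta(0),\varphi)=-\int_0^t(J_\delta,\Dp\varphi)\dd s$, which gives \eqref{eq:weak}. It remains to verify the two hypotheses of Lemma \ref{lem:char} at almost every time.

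  The functional $\Psi(A)=\int_0^T\max\{\F(A(t)),0\}\dd t$ is convex and continuous on $L^2(0,T;H^1(\crc))$, hence weakly lower semi-continuous. Since $\F_\delta(A_\delta)=0$, Lemma \ref{lem:upper} and \eqref{eq:minmax} give
  \[ \F(\hat A_\delta)\le\eps_\delta+\|A_\delta-\hat A_\delta\|_\infty. \]
  So $\Psi(A_*)=0$ by \eqref{eq:Aconv}, that is, $\F(A_*(t))\le0$ for almost every $t$.

  Next, let $t$ be a time at which \eqref{eq:E} holds. For $B\in C(\crc)$, choose $B_\delta$ according to Lemma \ref{lem:lower}. The discrete version of \eqref{eq:gibbs}, which follows from Theorem \ref{thm:trace} in the same way, reads
  \[ \big(n_\delta(t),B_\delta\big)-E_\delta(t)\le\F_\delta(B_\delta). \]
  In the limit, this becomes $(n_*(t),B-A_*(t))\le\F(B)$.
\end{proof}

\subsection{Strong convergence of the potentials}
\begin{proposition}
  \label{prp:strong}
  For every $T<T_*$, we have $\hat A_\delta\to A_*$ strongly in $L^2(0,T;H^1(\crc))$.
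\end{proposition}
\begin{proof}
  We show that no dissipation is lost in the limit. First, use \eqref{eq:gibbs} with $B=A_\delta(0)$, and Lemma \ref{lem:upper}, to see that $E_*(t)\ge(n_*(t),A_\delta(0))-\eps_\delta$ for almost every $t<T_*$. Let $t\searrow0$ at fixed $\delta$. Because $n_\delta(0)$ consists of cell averages, we have $(\nin,A_\delta(0))=E_\delta(0)$, and thus
  \begin{align}
    \label{eq:initial}
    E_\delta(0)\le E_*(0+)+\eps_\delta.
  \end{align}
  Second, let $0<\tau<T_*-T$, and use \eqref{eq:gibbs} at time $t+\tau$ with $B=A_*(t)$. Since $\F(A_*(t))=0$, we find for almost every $t\in(0,T)$ that
  \[ E_*(t)-E_*(t+\tau)\le\big(n_*(t)-n_*(t+\tau),A_*(t)\big)=\int_t^{t+\tau}\big(J_*(s),\partial_xA_*(t)\big)\dd s. \]
  Integrate over $t\in(0,T)$, divide by $\tau$, and let $\tau\searrow0$. The time averages of $J_*$ converge to $J_*$ in $L^2$, and $E_*$ is non-increasing, so $E_*(0+)-E_*(T)\le\int_0^T(J_*,\partial_xA_*)\dd t$. In combination with \eqref{eq:balance} and \eqref{eq:initial},
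  \[ \limsup_{\delta\searrow0}\int_0^T\big\|\sqrt{\nu_\delta}\,\Dp A_\delta\big\|_2^2\dd t\le E_*(0+)-E_*(T)\le\int_0^T\big\|\sqrt{n_*}\,\partial_xA_*\big\|_2^2\dd t. \]
  The weak convergence $\sqrt{\nu_\delta}\,\Dp A_\delta\wto\sqrt{n_*}\,\partial_xA_*$ in $L^2((0,T)\times\crc)$ is therefore strong. By \eqref{eq:nconv} and positivity of $n_*$, both $\Dp A_\delta$ and its translate $\partial_x\hat A_\delta$ converge strongly to $\partial_xA_*$.

  Finally, $g_\delta:=\hat A_\delta-A_*$ satisfies $\|g_\delta\|_\infty\le|(n_\delta,g_\delta)|+\|\partial_xg_\delta\|_2$, since $n_\delta$ is a probability density, and
  \[ (n_\delta,g_\delta)=(E_\delta-E_*)+(n_\delta,\hat A_\delta-A_\delta)+(n_*-n_\delta,A_*)\to0\qquad\text{in $L^2(0,T)$}.\qedhere \]
\end{proof}

\section{Uniqueness of the limit}
\label{sct:unique}
We use the familiar $H^{-1}$-method for non-linear diffusion, with the weight $1/n$. It requires a quantitative form of the monotonicity of $\nop$; a related estimate in terms of relative entropies appears in \cite{Pinaud}. In the proof below, the $H^{-1}$-bound on the potential is in the spirit of \cite{MP,SPRLG}, and the kernel bound is an estimate of Nash type \cite{Nash}.

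\subsection{Strong monotonicity of the quantum exponential}
\begin{lemma}
  \label{lem:monotone}
  Let $A_1,A_2\in L^\infty(\crc)$ be such that the densities $n_i=\nop[A_i]$ have unit mass, with $n_i\ge1/R$ and $\|n_i\|_{H^1}\le R$. Then, with a constant $C$ that depends only on $R$ and $\hbar$,
  \[ \|n_1-n_2\|_\infty^2\le C\,(n_1-n_2,A_1-A_2). \]
\end{lemma}
\begin{proof}
  We first bound the kernel of either potential, omitting the index. The operator $S=-\hbar^2\Delta-A$ is non-negative because $\Tr e^{-S}=1$. If $\|g\|_{H^1}\le1/(4R)$, then $n+g\ge1/(2R)$ by \eqref{eq:agmon}. Test $S\ge0$ with $\sqrt{n+g}$, and use \eqref{eq:gibbs} with $B=0$:
  \[ (A,g)=(A,n+g)-(A,n)\le\hbar^2\big\|\partial_x\sqrt{n+g}\big\|_2^2+\F(0)\le C. \]
  For $f\in H^1(\crc)$, it follows by scaling and \eqref{eq:agmon} that $(A,f^2)\le C\|f^2\|_{H^1}\le C\|f\|_2^{1/2}\|f\|_{H^1}^{3/2}$. By Young's inequality,
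  \[ \|f\|_{H^1}^2\le C\big((f,Sf)+\|f\|_2^2\big). \]
  Choose $f=\K_A^s(x,\cdot)$ with $0<s\le1$, and let $\kappa=f(x)$. Since all $\lambda_k\ge0$, the series \eqref{eq:kernel} shows that $\|f\|_2^2\le\kappa$ and $(f,Sf)\le\kappa/s$. Thus $\kappa^2\le2\|f\|_2\|f\|_{H^1}\le C\kappa s^{-1/2}$. With the Cauchy--Schwarz inequality in \eqref{eq:kernel}, we arrive at
  \[ |\K_A^s(x,y)|\le Cs^{-1/2}\qquad\text{for all $x,y\in\crc$}. \]

  Consequently, the kernel
  \[ \mathfrak Q(x,y)=\int_0^1\K_{A_1}^s(x,y)\,\K_{A_2}^{1-s}(x,y)\dd s \]
  is continuous and bounded by $C$. By \eqref{eq:kernel}, it is a superposition of kernels of the form $\psi(x)\psi(y)$ with positive weights, so it defines a positive semi-definite bilinear form on finite signed measures. With $B=A_1-A_2$, Duhamel's formula reads $e^{-S_1}-e^{-S_2}=\int_0^1e^{-sS_1}Be^{-(1-s)S_2}\dd s$. Both sides have continuous kernels, by the bound above, and on the diagonal we obtain
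  \[ (n_1-n_2)(x)=\int_\crc\mathfrak Q(x,y)B(y)\dd y. \]
  The Cauchy--Schwarz inequality for that bilinear form, applied to the point mass at $x$ and to $B(y)\dd y$, gives $(n_1-n_2)(x)^2\le\mathfrak Q(x,x)\,(n_1-n_2,B)$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
  Let $(n_1,A_1)$ and $(n_2,A_2)$ be the two solutions, and let $[0,T]$ lie in their common interval of existence. Constants may depend on the bounds for $1/n_i$ and $\|n_i\|_{H^1}$ on $[0,T]$. With $J_i=n_i\partial_xA_i$, define
  \[ w=n_1-n_2,\qquad W(t)=\int_0^t(J_1-J_2)\dd s,\qquad v=\frac W{n_1},\qquad G=\frac12\int_\crc\frac{W^2}{n_1}\dd x. \]
  Then $\partial_xW=w$ by \eqref{eq:weak}, and
  \[ G(t)=\int_0^t\big[(v,J_1-J_2)+(v\,\partial_xv,J_1)\big]\dd s. \]
  To justify this formula, mollify the weight $n_1$ in space, use the mollified equation $\partial_tn_1=\partial_xJ_1$, and integrate by parts. The mollifier can then be removed: the mollified flux converges in $L^2((0,T)\times\crc)$, and the corresponding $v$ converges boundedly in $H^1(\crc)$ at every time.

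  Now insert $J_1-J_2=n_1\partial_x(A_1-A_2)+w\,\partial_xA_2$ and $n_1\partial_xv=w-v\,\partial_xn_1$. At almost every time,
  \[ \dot G=-(w,A_1-A_2)+\big(vw,\partial_xA_1+\partial_xA_2\big)-\big(v^2\partial_xn_1,\partial_xA_1\big). \]
  Let $a=\|\partial_xA_1\|_2+\|\partial_xA_2\|_2\in L^2(0,T)$. We estimate the first term by Lemma \ref{lem:monotone}, and the last one by means of $\|W\|_\infty^2\le2\|W\|_2(\|W\|_2+\|w\|_\infty)$, see \eqref{eq:agmon}. For some $c>0$, this gives
  \[ \dot G\le-c\|w\|_\infty^2+Ca\big(\|W\|_2\|w\|_\infty+\|W\|_2^2\big)\le C(1+a^2)\,G. \]
  Since $G(0)=0$, Gronwall's lemma yields $W\equiv0$. Hence $n_1=n_2$ and $J_1=J_2$, so $A_1-A_2$ is constant in space. It vanishes by \eqref{eq:minmax}, because $\F(A_1)=\F(A_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The discrete solutions are provided by Lemma \ref{lem:inverse} and Proposition \ref{prp:global}. By Section \ref{sct:limit}, every sequence $\delta\searrow0$ has a subsequence along which all remaining claims hold, with some $(n_*,A_*,T_*)$. Let $(n_*',A_*',T_*')$ arise from another subsequence, say with $T_*\le T_*'$. By Theorem \ref{thm:unique}, the two solutions agree on $[0,T_*)$. If $T_*<T_*'$, then $n_*'(T_*)=n_*(T_*)$ would have a zero, which is impossible. So the limit and $T_*$ do not depend on the subsequence, and the entire family converges.
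\end{proof}

\appendix

\section{Trace inequalities}
\label{app:trace}
The left inequality below is that of Peierls and Bogoliubov, and the right one is that of Golden and Thompson. For proofs, see \cite{Ruskai}, and also \cite[Chapter 8]{Simon}.

\begin{theorem}
  \label{thm:trace}
  Let $X$ and $V$ be self-adjoint operators on a separable Hilbert space, such that $e^X$ is of trace class and $V$ is bounded. Then $e^{X+V}$ is of trace class, and
  \[ \log\Tr e^X+\frac{\Tr\{e^XV\}}{\Tr e^X}\le\log\Tr e^{X+V}\le\log\Tr\{e^Xe^V\}. \]
\end{theorem}

\section{Elementary estimates}
\label{app:interpolation}
\begin{lemma}
  Every grid function $f$ and every $g\in H^1(\crc)$ satisfy
  \begin{gather}
    \label{eq:hat}
    \partial_x\hat f=(\Dp f)(\cdot-\delta/2),\qquad \|\hat f\|_2^2=\|f\|_2^2-\frac{\delta^2}6\|\Dp f\|_2^2,\\
    \label{eq:close}
    \|f-\hat f\|_\infty\le\delta\|\Dp f\|_\infty\le\delta^{1/2}\|\Dp f\|_2,\\
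    \label{eq:agmon}
    \|g\|_\infty^2\le2\|g\|_2\|g\|_{H^1}.
  \end{gather}
\end{lemma}
\begin{proof}
  The norm identity follows from $\int_0^1((1-s)p+sq)^2\dd s=\frac12(p^2+q^2)-\frac16(p-q)^2$. The other claims on $f$ are immediate from the definitions. For \eqref{eq:agmon}, use that $\min g^2\le\|g\|_2^2$, and that $\max g^2-\min g^2\le\frac12\|\partial_x(g^2)\|_1\le\|g\|_2\|\partial_xg\|_2$ on the torus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DMR}
P.~Degond, F.~M\'ehats, and C.~Ringhofer.
Quantum energy-transport and drift-diffusion models.
\emph{J. Stat. Phys.}, 118:625--667, 2005.

\bibitem{DR}
P.~Degond and C.~Ringhofer.
Quantum moment hydrodynamics and the entropy principle.
\emph{J. Stat. Phys.}, 112:587--628, 2003.

\bibitem{GM}
S.~Gallego and F.~M\'ehats.
Entropic discretization of a quantum drift-diffusion model.
\emph{SIAM J. Numer. Anal.}, 43:1828--1849, 2005.

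\bibitem{Griffiths}
R.~B. Griffiths.
A proof that the free energy of a spin system is extensive.
\emph{J. Math. Phys.}, 5:1215--1222, 1964.

\bibitem{MR}
D.~Matthes and E.-M. Rott.
The spatially discrete to continuous limit in the nonlocal quantum diffusion equation.
arXiv:2502.21062, 2025.

\bibitem{MSS}
D.~Matthes, G.~Savar\'e, and A.~Schlichting.
Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida--Lebowitz--Speer--Spohn) equation.
arXiv:2608.16792, 2026.

\bibitem{MP}
F.~M\'ehats and O.~Pinaud.
An inverse problem in quantum statistical physics.
\emph{J. Stat. Phys.}, 140:565--602, 2010.

\bibitem{Nash}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Pinaud}
O.~Pinaud.
The quantum drift-diffusion model: existence and exponential convergence to the equilibrium.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 36:811--836, 2019.

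\bibitem{Ruskai}
M.~B. Ruskai.
Inequalities for traces on von Neumann algebras.
\emph{Comm. Math. Phys.}, 26:280--289, 1972.

\bibitem{SS}
E.~Sandier and S.~Serfaty.
Gamma-convergence of gradient flows with applications to Ginzburg--Landau.
\emph{Comm. Pure Appl. Math.}, 57:1627--1672, 2004.

\bibitem{Simon}
B.~Simon.
\emph{Trace Ideals and Their Applications}.
American Mathematical Society, second edition, 2005.

\bibitem{SPRLG}
S.~M. Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H. Giesbertz.
$v$-representability on a one-dimensional torus at elevated temperatures.
arXiv:2508.07784, 2025.

\bibitem{Weinberger}
H.~F. Weinberger.
Lower bounds for higher eigenvalues by finite difference methods.
\emph{Pacific J. Math.}, 8:339--368, 1958.

\end{thebibliography}

\end{document}
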